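\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}
\numberwithin{equation}{section}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GMaps}{GMaps}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\Dmod}{\operatorname{D-mod}}
\newcommand{\Opbargen}{\overline{\mathrm{Op}}^{\mathrm{gen}}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CB}{\mathcal{B}}
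\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}

\begin{document}

\title[A short proof of the contractibility of generic opers]
{A short proof of the contractibility of generic opers for classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beraldo, Kazhdan and Schlank showed that the generic extended oper structures on a $G$-local system form a homologically contractible space whenever $G$ is classical. We give a short proof. The space is built from a point by adding one generic line at a time, and each step is handled by applying one Lefschetz estimate twice. The Ran space, ind-coherent sheaves and pseudo-properness are not used.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the theorem of Beraldo, Kazhdan and Schlank \cite{BKS} on generic extended opers (Theorem \ref{thm:opers}). We deduce it from a version of Tsen's theorem for families of differential equations (Theorem \ref{thm:Tsen}).

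\ssec{The main theorem}

\sssec{}

Throughout, $X$ is a connected smooth projective curve over an algebraically closed field $k$ of characteristic zero, and $K=k(X)$. A connected reductive group $G$ is \emph{classical} if each simple factor of its Lie algebra $\fg$ has type A, B, C or D.

\begin{mainthm}[Beraldo--Kazhdan--Schlank] \label{thm:opers}
If $G$ is classical, then $\Opbargen_{G,\sigma}$ is homologically contractible for every de Rham $G$-local system $\sigma=(E,\nabla)$ on $X$.
\end{mainthm}

\sssec{}

The terms have the same meaning as in \cite{BKS}. Choose a Borel subgroup $B$, and let $\fg^{\geq -1}$ be the sum of its Lie algebra $\fb$ and the negative simple root spaces. For an affine scheme $S$ of finite type, a \emph{domain} is an open subset $U$ of $X_S:=S\times X$ that surjects onto $S$. A $B$-reduction of $E|_U$ is an \emph{extended oper structure} if, in the local trivializations compatible with it, the matrix of $\nabla$ lies in $\fg^{\geq -1}\otimes\Omega_{U/S}$. Passing to the colimit over smaller and smaller domains, one puts
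$$
\Opbargen_{G,\sigma}(S):=\colim_{U\subseteq X_S}\ \{\text{extended oper structures on }\sigma|_U\}.
$$
A prestack $\CY$ is \emph{homologically contractible} if the complex
$$
H^*(\CY):=\mathcal{H}om_{\Dmod(\CY)}(\omega_\CY,\omega_\CY)
$$
is quasi-isomorphic to $k$.

\ssec{Earlier work}

\sssec{}

Theorem \ref{thm:opers} was motivated by the geometric Langlands conjecture. For arbitrary $G$, Arinkin \cite{Arinkin} showed that $\Opbargen_{G,\sigma}$ has a point. For \emph{irreducible} $\sigma$, contractibility for all $G$ is now a consequence of the proof of that conjecture, see \cite[Section 4.5]{GLC4} and \cite{GLC5}. The basic example of a contractible space of this kind is the space $\fL:=\GMaps(X,\bbP^{n-1})$ of generic lines, treated by Barlev \cite{Barlev} on the basis of work of Gaitsgory \cite{contract}. We will not use any of these results.

\sssec{}

The proof in \cite{BKS} has three parts.
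\begin{itemize}
\item Section 4 reduces the theorem, by pseudo-proper base change and induction on the group, to the contractibility of a subspace of $\fL$ given by quadratic differential equations.
\item Section 5 presents $\fL$ as the fppf quotient, by a non-unital monoid, of a family of infinite projective spaces over the Ran space. It then proves that $\fL$ is contractible, using ind-coherent sheaves on formal completions.
\item Section 6 compares the subspace with $\fL$, by counting equations and applying a Lefschetz estimate.
\end{itemize}
We take from \cite{BKS} the quadratic equations and the way to remove their redundancies, the idea of mapping an infinite projective space to $\fL$, and the idea of combining the count with a Lefschetz estimate.\footnote{As we recall it, the first version of \cite{BKS}, by Kazhdan and Schlank, already used the projective space attached to one fixed affine curve, again modulo a monoid.} The count itself goes back to Tsen and Lang \cite{Lang}.

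What is new is the graph argument of Section \ref{ssec:graph}, which replaces the whole second part. Because it works over any base, it also removes pseudo-properness and field-valued fibers from the first part.

\ssec{Outline of the proof}

\sssec{}

Consider finitely many homogeneous differential equations on a vector $v\in K^n$, depending on a parameter $s\in S$. We call them a \emph{Tsen system} if, for each $s$, they all follow from a selection of them whose degrees add up to less than $n$. The selection may depend on $s$. Precise definitions are in Section \ref{ssec:systems}.

\begin{mainthm} \label{thm:Tsen}
Let $S$ be an affine scheme of finite type and $\CY\subseteq\fL\times S$ a subfunctor cut out by a Tsen system. Then $H^*(S)\to H^*(\CY)$ is an isomorphism.
\end{mainthm}

\sssec{}

Here is the reason. Let $R$ be the ring of functions on $X$ minus a point, and $\bbP^\infty$ the space of $k$-lines in $R^n$. Taking the $K$-span gives a map $\rho:\bbP^\infty\to\fL$. If $W\subseteq \bbP^\infty\times S$ is the preimage of $\CY$, the graph of $\rho$ factors the inclusion of $W$ as
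$$
W\longrightarrow\bbP^\infty\times\CY\longrightarrow\bbP^\infty\times S.
$$
The Lefschetz estimate says that imposing a Tsen system on $\bbP^\infty$ does not change cohomology. This applies to the composite. It also applies to the first arrow, since a vector lies on a given line exactly when it satisfies $n-1$ linear equations. So the second arrow is an isomorphism on cohomology, and we can cancel $\bbP^\infty$.

\sssec{}

For a classical group, an extended oper structure is an isotropic flag with $\nabla F_i\subseteq F_{i+1}$. We choose its members one after the other. The choice of the line $F_{j+1}/F_j$ turns out to be governed by a Tsen system, so that Theorem \ref{thm:Tsen} applies at each step.

\begin{example}
For $SO_7$, the line $F_1$ is subject to three quadratic equations in $7$ unknowns. The line $F_2/F_1$ involves $6$ unknowns. It is subject to one linear and two quadratic equations if $\nabla$ preserves $F_1$, and to five linear equations otherwise. The line $F_3/F_2$ involves $5$ unknowns, with either two linear equations and one quadratic, or four linear ones.
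\end{example}

\begin{rem}
The consequences of Theorem \ref{thm:opers} drawn in \cite[Section 3]{BKS}, namely its relative form over the stack of local systems and the description of the Steinberg D-module, follow as before. We do not reprove the $\CO$-contractibility and full faithfulness results of \cite[Section 5]{BKS}, which we do not need, and we make no claim about exceptional groups.
\end{rem}

\ssec{Structure of the paper}
Section \ref{sec:prelim} fixes notation and defines Tsen systems. Section \ref{sec:opers} deduces Theorem \ref{thm:opers} from Theorem \ref{thm:Tsen}. Section \ref{sec:Tsen} proves Theorem \ref{thm:Tsen}.

\section{Notation and preliminaries} \label{sec:prelim}

\ssec{Cohomology of prestacks}

\sssec{}

Schemes are of finite type over $k$, and the letters $S,T$ always denote affine schemes. A prestack is a presheaf of $\infty$-groupoids on affine schemes; all our examples take values in sets.

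We use only the following standard properties of $H^*$ (see \cite{crystals} for D-modules on prestacks). It takes colimits of prestacks to limits and satisfies Zariski descent, because $\Dmod$ does. On schemes it is de Rham cohomology, so it commutes with extension of the ground field and agrees with singular cohomology when $k=\bbC$.

An \emph{$H^*$-equivalence} is a map of prestacks inducing an isomorphism on $H^*$. We say that a statement holds \emph{locally on $S$} if there is an open cover of $S$ such that the statement holds for every affine open contained in a member of the cover.

\begin{lem} \label{lem:local}
Let $\phi:\CX\to\CX'$ be a map of prestacks over a prestack $\CB$. Suppose that, for every $S\to\CB$, the base change $\phi_S:\CX_S\to\CX'_S$ is an $H^*$-equivalence locally on $S$. Then $\phi$ is an $H^*$-equivalence.
\end{lem}

\begin{proof}
Cover $S$ by finitely many small affine opens. Their intersections are again small affine opens, so $\phi_S$ is an $H^*$-equivalence by Zariski descent. Since $\CB$ is the colimit of the affine schemes mapping to it, $\phi$ is the colimit of the maps $\phi_S$.
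\end{proof}

\ssec{Domains}

\sssec{}

Fix $x_0\in X(k)$ and write $X':=X\smallsetminus\{x_0\}=\Spec R$. Put $R_S:=\CO(S)\otimes_k R$, the ring of functions on $X'_S$. For $f\in R_S$, let $U_f\subseteq X'_S$ be the open subset where $f$ is invertible. Fix also a nonzero vector field $\partial$ on $X'$. It acts $\CO(S)$-linearly on functions on open subsets of $X'_S$.

\begin{lem} \label{lem:domains}
Let $U\subseteq X'_S$ be a domain.
\begin{enumerate}
\item An element of $R_S$ that vanishes on $U$ is zero.
\item Given finitely many vector bundles on $U$, there is, locally on $S$, a domain $U_f\subseteq U$ on which they are all free.
\end{enumerate}
\end{lem}

\begin{proof}
The map $X'_S\to S$ is flat with integral fibers. Hence every associated point of $X'_S$ is the generic point of a fiber, and so lies in $U$. This gives (1). For (2), take $s\in S$ and a neighborhood $U_f\subseteq U$ of the generic point of the fiber over $s$ on which the bundles are free. The image of $U_f$ in $S$ is an open neighborhood of $s$, over which $U_f$ is a domain.
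\end{proof}

\ssec{Generic lines and Tsen systems} \label{ssec:systems}

\sssec{}

Fix $n\geq 1$. An $S$-point of $\fL=\GMaps(X,\bbP^{n-1})$ is a line sub-bundle of $\CO_U^n$ on a domain $U\subseteq X_S$, two of these being identified if they agree on a smaller domain.

Let $R^{\leq d}\subseteq R$ be the space of functions with a pole of order at most $d$ at $x_0$. Let $\bbP_d$ be the projective space of $k$-lines in $(R^{\leq d})^n$, and set $\bbP^\infty:=\colim_d\bbP_d$. Locally on $T$, a $T$-point of $\bbP^\infty$ is a vector $v\in R_T^n$, taken up to $\CO(T)^\times$, such that $v_t\neq 0$ in $R^n$ for all $t\in T(k)$. The locus in $X'_T$ where $v$ does not vanish is then a domain, and $v$ spans a line sub-bundle on it. This defines
$$
\rho:\bbP^\infty\longrightarrow\fL.
$$

\sssec{}

A \emph{system over $S$} is a finite set $\Sigma$ of homogeneous polynomials of positive degree in the symbols $\partial^a v_i$ ($a\geq 0$, $1\leq i\leq n$), with coefficients in $R_S$. Its \emph{zero locus} is the subfunctor
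$$
W_\Sigma\subseteq\bbP^\infty\times S
$$
of those $T$-points for which $P(v)=0$ in $R_T$ for all $P\in\Sigma$. A subfunctor $\CY\subseteq\fL\times S$ is \emph{cut out by $\Sigma$} if its preimage under $\rho\times\mathrm{id}_S$ is $W_\Sigma$.

\begin{defn}
A system $\Sigma$ is a \emph{Tsen system} if, for each $s\in S(k)$, there is a subset $\Sigma'\subseteq\Sigma$ such that
$$
\sum_{P\in\Sigma'}\deg P<n
$$
and such that $\Sigma'$ and $\Sigma$, specialized at $s$, have the same solutions in $K^n$.
\end{defn}

\begin{example} \label{ex:wedge}
For $u\in R_S^n$, write $u\wedge v=0$ for the system of linear equations $u_av_b-u_bv_a=0$. If $u_a$ is nonzero at $s$, then the $n-1$ equations with this $a$ and with $b\neq a$ already say that $v\in Ku_s$. So this is a Tsen system as soon as $u_s\neq 0$ for all $s\in S(k)$.
\end{example}

\section{Building opers one line at a time} \label{sec:opers}

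In this section we assume Theorem \ref{thm:Tsen} and prove Theorem \ref{thm:opers}.

\ssec{Opers as flags}

\sssec{} \label{sssec:product}

By Steinberg's theorem \cite[Theorem 1.9]{Steinberg}, torsors under a connected linear group over a perfect field of dimension $\leq 1$ are trivial. This applies to $K$. So we may trivialize $E$ generically and replace the connection by its value on $\partial$, which we write as
$$
\nabla=\partial+A,\qquad A\in\fg\otimes K.
$$
From now on, domains are taken inside $X'_S$ and so small that the trivialization is defined, $A$ is regular and $\partial$ has no zeros.

A $B$-reduction is now a map $U\to G/B$. It is an extended oper structure when its local lifts $g$ to $G$ satisfy
\begin{equation} \label{eqn:oper}
g^{-1}\partial g+\Ad(g^{-1})A\in\fg^{\geq -1}\otimes\CO_U.
\end{equation}
This condition ignores the center of $\fg$, and it splits along the simple factors, as does $G/B$. Hence $\Opbargen_{G,\sigma}$ is a product of spaces of the same kind, one for each simple factor of $\fg$. Each of them may be computed with any group having that Lie algebra.

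\sssec{}

Until Section \ref{ssec:proof}, we therefore let $G$ be one of the following groups, acting on $V=k^m$ and preserving a bilinear form $\beta$. The matrix $A\in\fg\otimes K$ is arbitrary.
$$
\begin{array}{c|c|c}
G & \beta & \ell\\ \hline
SL_m & 0 & m-1\\
Sp_m & \text{alternating, non-degenerate} & m/2\\
SO_m & \text{symmetric, non-degenerate} & \lfloor (m-1)/2\rfloor
\end{array}
$$
In each case $G/B$ is the variety of $\beta$-isotropic flags with dimensions $1,\dots,\ell$, and
\begin{equation} \label{eqn:Leibniz}
\partial\beta(v,w)=\beta(\nabla v,w)+\beta(v,\nabla w).
\end{equation}

\begin{lem} \label{lem:flags}
An isotropic flag of sub-bundles $F_1\subset\dots\subset F_\ell\subset\CO_U^m$ is an extended oper structure if and only if $\nabla F_i\subseteq F_{i+1}$ for all $i<\ell$.
\end{lem}

\begin{proof}
Let $V_\bullet$ be the flag fixed by $B$. Writing $F_i=g(V_i\otimes\CO_U)$ and using \eqref{eqn:oper}, we are reduced to the equality
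$$
\fg^{\geq -1}=\{x\in\fg \mid xV_i\subseteq V_{i+1}\text{ for all }i<\ell\}.
$$
Both sides contain $\fb$ and are stable under a maximal torus of $B$, so it suffices to test negative root vectors $x$. Let $\varepsilon_i$ be the weight of $V_i/V_{i-1}$.

If $x$ does not kill $V_{\ell-1}$, it sends a vector of weight $\varepsilon_i$, for some $i<\ell$, to a nonzero vector of lower weight. It then lies in the right-hand side exactly when its root is $\varepsilon_{i+1}-\varepsilon_i$. This accounts for $\ell-1$ negative simple roots. Those $x$ that kill $V_{\ell-1}$ all lie in the right-hand side. They are the negative root vectors of the copy of $\mathfrak{sl}_2$, $\mathfrak{sp}_2$, $\mathfrak{so}_3$ or $\mathfrak{so}_4$ acting on $V_{\ell-1}^\perp/V_{\ell-1}$, and their roots are the remaining negative simple roots.
\end{proof}

\ssec{The tower}

\sssec{}

For a sub-bundle $F\subseteq\CO_U^m$, put
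$$
F^{(h)}:=F+\nabla F+\dots+\nabla^hF.
$$
By the Leibniz rule, this is the $\CO_U$-submodule generated by the sections $\nabla^ae$, where $a\leq h$ and $e$ runs through any set of local generators of $F$. It need not be a sub-bundle.

For $0\leq j\leq\ell$, let $\CZ_j(S)$ be the set of flags of sub-bundles $0=F_0\subset\dots\subset F_j\subset\CO_U^m$, with $F_i$ of rank $i$, taken up to shrinking the domain $U\subseteq X_S$, such that
\begin{itemize}
\item $\nabla F_i\subseteq F_{i+1}$ for all $i<j$;
\item $F_j^{(\ell-j)}$ is isotropic.
\end{itemize}
If $\nabla F_j\subseteq F_{j+1}$, then $F_j^{(\ell-j)}\subseteq F_{j+1}^{(\ell-j-1)}$. So we may forget the last member of a flag, and Lemma \ref{lem:flags} gives a tower
$$
\Opbargen_{G,\sigma}=\CZ_\ell\longrightarrow\CZ_{\ell-1}\longrightarrow\cdots\longrightarrow\CZ_0=\Spec k.
$$

\begin{prop} \label{prop:step}
Let $0\leq j<\ell$ and $n:=m-j$, and let $S\to\CZ_j$ be any map. Locally on $S$, the fiber product $\CZ_{j+1}\times_{\CZ_j}S$ is isomorphic over $S$ to a subfunctor of $\fL\times S$ cut out by a Tsen system.
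\end{prop}

\begin{proof}
Let $F_\bullet$ be the given flag, and put $h:=\ell-j$.

\sssec*{Step 1}
We first write down the equations. Apply Lemma \ref{lem:domains}(2) to the bundles $F_i/F_{i-1}$ and $\CO^m/F_j$. Locally on $S$, we get a domain $U_f$ and a basis $e_1,\dots,e_m$ of $\CO_{U_f}^m$ such that $e_1,\dots,e_i$ span $F_i$ for $i\leq j$. Regard a vector $v=(v_1,\dots,v_n)$ as the section $\sum_i v_ie_{j+i}$, so that $\CO^m=F_j\oplus\CO^n$. Let $u$ be the component of $\nabla e_j$ in $\CO^n$, with $u:=0$ if $j=0$.

After any base change $T\to S$, a generic sub-bundle $F_{j+1}\supset F_j$ of rank $j+1$ is $F_j\oplus L$ for a unique generic line $L\subseteq\CO^n$. Thus $\CZ_{j+1}\times_{\CZ_j}S$ is a subfunctor of $\fL\times S$. If $L$ is spanned by a nowhere vanishing $v$, the conditions defining $\CZ_{j+1}$ that are not already satisfied read
\begin{align}
u\wedge v&=0, \label{eqn:a}\\
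\beta(\nabla^ae_i,\nabla^bv)&=0 \qquad (1\leq i\leq j,\quad 0\leq a,b<h), \label{eqn:b}\\
\beta(\nabla^av,\nabla^bv)&=0 \qquad (0\leq a,b<h). \label{eqn:c}
\end{align}
Multiplied by a power of $f$, these equations form a system over $S$, with \eqref{eqn:a} and \eqref{eqn:b} linear and \eqref{eqn:c} quadratic. By Lemma \ref{lem:domains}(1), a vector $v\in R_T^n$ satisfies them on some domain if and only if it satisfies them in $R_T$. So this system cuts out our subfunctor.

It remains to check that it is a Tsen system. We specialize at a point $s\in S(k)$ and work over the field $K$.

\sssec*{Step 2}
Suppose that $u\neq 0$. As in Example \ref{ex:wedge}, $n-1$ of the equations \eqref{eqn:a} force $v\in Ku\subseteq F_j^{(1)}$. All the vectors in \eqref{eqn:b} and \eqref{eqn:c} then lie in $F_j^{(h)}$, which is isotropic. So these $n-1$ linear equations imply the others.

\sssec*{Step 3}
Suppose that $u=0$. Then \eqref{eqn:a} is vacuous and $\nabla$ preserves $F_j$. For $SL_m$ we have $\beta=0$, and no equation is needed.

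For the other groups, $\nabla$ preserves $F_j^\perp$ by \eqref{eqn:Leibniz}. Hence \eqref{eqn:b} follows from the $j$ linear equations $\beta(e_i,v)=0$. Next, put $q_{a,b}:=\beta(\nabla^av,\nabla^bv)=\pm q_{b,a}$. By \eqref{eqn:Leibniz},
$$
q_{a,b}=\partial q_{a,b-1}-q_{a+1,b-1}.
$$
Induction on $b-a$ shows that \eqref{eqn:c} follows from its cases $b=a$ and $b=a+1$.
\begin{itemize}
\item For $Sp_m$, we have $q_{a,a}=0$. This leaves the $h-1$ equations $q_{a,a+1}=0$, and the total degree is $j+2(h-1)=n-2$.
\item For $SO_m$, we have $2q_{a,a+1}=\partial q_{a,a}$. This leaves the $h$ equations $q_{a,a}=0$, and the total degree is $j+2h=2\ell-j\leq n-1$.
\end{itemize}
In all cases the total degree is less than $n$.
\end{proof}

\ssec{Proof of Theorem \ref{thm:opers}} \label{ssec:proof}

Let $\CB$ be any prestack. By Proposition \ref{prop:step} and Theorem \ref{thm:Tsen}, the base change of $\CZ_{j+1}\times\CB\to\CZ_j\times\CB$ to any affine scheme $S$ is an $H^*$-equivalence locally on $S$. By Lemma \ref{lem:local}, the map itself is an $H^*$-equivalence. Going down the tower, we find that $\CZ_\ell\times\CB\to\CB$ is one too.

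For a general classical group, $\Opbargen_{G,\sigma}$ is a finite product of spaces of the form $\CZ_\ell$, by Section \ref{sssec:product}. Removing the factors one at a time gives $H^*(\Opbargen_{G,\sigma})\simeq k$. \qed

\section{A Tsen theorem in families} \label{sec:Tsen}

We now prove Theorem \ref{thm:Tsen}. This section is independent of the previous one.

\ssec{The Lefschetz estimate}

\sssec{}

For $S$ a point, the following lemma is the estimate used in \cite[Section 6]{BKS}, where it is attributed to Oka.

\begin{lem} \label{lem:Lefschetz}
Let $W\subseteq\bbP^N\times S$ be defined by finitely many homogeneous polynomials of positive degree with coefficients in $\CO(S)$. Suppose that, for each $s\in S(k)$, at most $r$ of them suffice to define $W_s$ as a set. Then the homotopy fiber of
$$
H^*(\bbP^N\times S)\longrightarrow H^*(W)
$$
has cohomology only in degrees $>N-r$.
\end{lem}

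\begin{proof}
The set of $s$ at which a given selection of polynomials suffices is constructible. So the hypothesis, like the conclusion, is insensitive to extensions of algebraically closed fields. The data are defined over the algebraic closure of a finitely generated field, and we may therefore take $k=\bbC$ and use the analytic topology.

Let $\iota:M\hookrightarrow\bbP^N\times S$ be the complement of $W$, and $\pi:M\to S$ the projection. Each fiber $M_s$ is a union of at most $r$ affine open subsets of $\bbP^N$. A smooth affine variety of dimension $N$ has no cohomology above degree $N$ \cite{AF}, so Mayer--Vietoris gives $H^i(M_s)=0$ for $i\geq N+r$. By Poincar\'e duality, $H^i_c(M_s)=0$ for $i\leq N-r$.

These groups are the stalks of $R^i\pi_!\bbC$. Hence $R\Gamma(S,R\pi_!\bbC)$ lives in degrees $>N-r$. Since $\bbP^N$ is proper, this complex is $R\Gamma(\bbP^N\times S,\iota_!\bbC)$, which is the homotopy fiber in question.
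\end{proof}

\begin{prop} \label{prop:zero-locus}
For a Tsen system $\Sigma$ over $S$, the inclusion $W_\Sigma\hookrightarrow\bbP^\infty\times S$ is an $H^*$-equivalence.
\end{prop}

\begin{proof}
The vector field $\partial$ raises the order of a pole at $x_0$ by a bounded amount, and $\Sigma$ has finitely many coefficients. So there is a constant $c\geq 0$ such that, for all $P\in\Sigma$, all $d\geq 0$ and all $T\to S$,
$$
v\in\CO(T)\otimes (R^{\leq d})^n
\quad\Longrightarrow\quad
P(v)\in\CO(T)\otimes R^{\leq d\deg P+c}.
$$
Expand $P(v)$ in a $k$-basis of $R^{\leq d\deg P+c}$. On $\bbP_d\times S$, the equation $P(v)=0$ becomes a list of at most $d\deg P+c+1$ ordinary homogeneous equations of degree $\deg P$, with coefficients in $\CO(S)$.

Together, these lists define $W_d:=W_\Sigma\cap(\bbP_d\times S)$. Because $\Sigma$ is a Tsen system, each fiber of $W_d$ over $S(k)$ is defined as a set by at most
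$$
r_d:=(n-1)(d+c+1)
$$
of the equations. On the other hand, $N_d:=\dim\bbP_d=nd+O(1)$ by Riemann--Roch. Thus $N_d-r_d\to\infty$.

By Lemma \ref{lem:Lefschetz}, the homotopy fiber $C_d$ of $H^*(\bbP_d\times S)\to H^*(W_d)$ lives in degrees $>N_d-r_d$. The homotopy fiber of $H^*(\bbP^\infty\times S)\to H^*(W_\Sigma)$ is $\lim_d C_d$. Limits preserve lower bounds on cohomological degree, and we may discard finitely many $d$. So this limit is zero.
\end{proof}

\ssec{Proof of Theorem \ref{thm:Tsen}} \label{ssec:graph}

Let $\CY\subseteq\fL\times S$ be cut out by the Tsen system $\Sigma$, so that $W_\Sigma=\bbP^\infty\times_\fL\CY$. The inclusion of $W_\Sigma$ in $\bbP^\infty\times S$ factors as
$$
\bbP^\infty\times_\fL\CY
\xrightarrow{\ \gamma\ }
\bbP^\infty\times\CY
\xrightarrow{\ \mathrm{id}\times p\ }
\bbP^\infty\times S,
$$
where $p:\CY\to S$ is the projection. The composite is an $H^*$-equivalence by Proposition \ref{prop:zero-locus}.

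\sssec*{Step 1}
We claim that $\gamma$ is an $H^*$-equivalence, and we check this by Lemma \ref{lem:local} with $\CB=\CY$. A map $T\to\CY$ determines a generic line $L\in\fL(T)$, and the base change of $\gamma$ is the inclusion
$$
\gamma_T:\{v\mid\rho(v)=L\}\hookrightarrow\bbP^\infty\times T.
$$
By Lemma \ref{lem:domains}(2), locally on $T$ the line $L$ has a generator $u$ on a domain $U_f$. After multiplying by a power of $f$, we have $u\in R_T^n$, and $u_t\neq 0$ for all $t\in T(k)$.

Two nowhere vanishing vectors span the same line sub-bundle exactly when their wedge product is zero. By Lemma \ref{lem:domains}(1), the source of $\gamma_T$ is therefore the zero locus of the system $u\wedge v=0$. This is a Tsen system by Example \ref{ex:wedge}, so $\gamma_T$ is an $H^*$-equivalence by Proposition \ref{prop:zero-locus}. The claim follows.

\sssec*{Step 2}
Since $\gamma$ and the composite are $H^*$-equivalences, so is $\mathrm{id}\times p$. The choice of a $k$-point of $\bbP^\infty$ exhibits $p$ as a retract of $\mathrm{id}\times p$. Hence $p$ is an $H^*$-equivalence. \qed

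\sssec{}

Taking $S=\Spec k$ and equations without derivatives, we recover the higher Tsen theorem of \cite[Section 7]{BKS}. The case of no equations is the contractibility of $\fL$.

\begin{cor}
Let $Y\subseteq\bbP^{n-1}\times X$ be defined by homogeneous equations of positive degrees whose sum is less than $n$. Then the space of generic sections of $Y\to X$ is homologically contractible.
\end{cor}

\begin{proof}
Clear denominators so that the equations have coefficients in $R$. They form a Tsen system, which cuts out the space of generic sections by Lemma \ref{lem:domains}(1).
\end{proof}

\end{document}
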